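\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cRH}{{\mathcal{RH}}}
\newcommand{\tC}{{\widetilde C}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\title[Dehn twists and simple Jacobians]{Dehn twists and the simplicity of some Jacobians with many automorphisms}
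\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \'etale cyclic covering of odd prime degree $d$ of a hyperelliptic curve has a quotient whose Jacobian carries real multiplication by the $d$-th real cyclotomic field. Naranjo, Ortega, Pirola and Spelta showed that generically this Jacobian is simple and has no further endomorphisms. We give a short topological proof, for every genus $g\ge 2$ and every odd prime $d$. It rests on two Dehn twists whose logarithms differ by a generator of the field. We also determine when the natural automorphisms of the Jacobian generate its automorphism group, which corrects one clause of the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Dihedral coverings of the projective line are a classical source of Jacobians with real multiplication (see \cite{ries,ell,ap}). The group provides a totally real field of endomorphisms, but it does not tell whether there are others, nor whether the Jacobian is simple. In this paper we answer both questions by an elementary computation in homology, for the family studied by Naranjo, Ortega, Pirola and Spelta in \cite{nops}.

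\bigskip

Let $C$ be a smooth complex hyperelliptic curve of genus $g\ge 2$, let $d=2k+1$ be an odd prime, and let $f:\tC\to C$ be a connected \'etale cyclic covering of degree $d$, with Galois group $\langle\sigma\rangle$. Choose an involution $j$ of $\tC$ lifting the hyperelliptic involution $\iota$, and put $C_0=\tC/\langle j\rangle$. Pullback embeds $JC_0$ in $J\tC$. The endomorphisms $\sigma^i+\sigma^{-i}$ commute with $j$, so they restrict to endomorphisms $\beta_i$ of $JC_0$. We fix a primitive $d$-th root of unity $\xi$ and write
\[
K=\QQ(\xi+\xi^{-1}),\qquad \cO_K=\ZZ[\xi+\xi^{-1}]
\]
for the real cyclotomic field, of degree $k$, and its ring of integers. As usual for endomorphism rings, \emph{generic} means outside a countable union of proper closed subvarieties of the moduli space $\cRH_g[d]$ of these coverings.

The result we reprove is the main theorem of \cite{nops}:

\begin{thm}\label{main}
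If $f$ is generic, then $JC_0$ is simple and $\End_\QQ(JC_0)=K$, with $\beta_i$ corresponding to $\xi^i+\xi^{-i}$. Moreover $\End(JC_0)=\cO_K$, and the group $\Aut(JC_0)\cong\{\pm1\}\times\ZZ^{k-1}$ has rank $k-1$.
\end{thm}

Simplicity was first obtained in \cite{nos} for $g=2$ and $k$ prime. The proof in \cite{nops} classifies the subspaces of $H^0(C_0,\omega_{C_0})$ that are stable under infinitesimal deformations. It uses Schiffer variations, a bound on the number of torsion points on a theta divisor, a monodromy argument and Albert's classification. We need none of these deformation-theoretic or classification tools, and we use no result of \cite{nops}. Our argument is the following. An endomorphism of the generic Jacobian commutes with the logarithms of the lifted Dehn twists. Two of these logarithms are $N$ and $(2-\beta_a)N$, where $\beta_a$ generates $K$ and the image of $N$ is a line over $K$. The endomorphism is therefore a scalar on this line, and the twists along a chain of curves spread the scalar to the whole homology.

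Bounding endomorphisms by means of vanishing cycles is a classical method, going back to Lefschetz. The action of lifted twists on the homology of a cyclic covering, including the factor $2-\xi^a-\xi^{-a}$ produced by a separating curve, is known from Looijenga's work on Prym representations \cite{loo} (see also \cite{bader}). What we add is that twists commuting with $\iota$ already suffice to determine $\End(JC_0)$. The monodromy theorems of \cite{loo,lls,st} are finer, but there the base curve moves in the whole moduli space of curves. The application of Theorem \ref{main} to the Prym map in \cite{nops} has been revised and strengthened in \cite{sha}, and we do not return to it.

In its arXiv version, \cite[Theorem 1.1]{nops} also asserts that any $k-1$ of $\beta_1,\dots,\beta_k$ generate $\Aut(JC_0)$. This clause is false as stated, since $\{\pm1\}\times\ZZ^{k-1}$ needs $k$ generators. It can also fail up to sign, and the exact statement is the following:

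\begin{thm}\label{units}
If $f$ is generic, these conditions are equivalent:
\begin{itemize}
\item[(a)] $-1,\beta_1,\dots,\beta_k$ generate $\Aut(JC_0)$;
\item[(b)] $-1$ together with any $k-1$ of $\beta_1,\dots,\beta_k$ generates $\Aut(JC_0)$;
\item[(c)] $2$ generates $(\ZZ/d)^*/\{\pm1\}$, and $K$ has class number one.
\end{itemize}
For $d=17$, the $\beta_i$ generate a subgroup of infinite index.
\end{thm}

Theorem \ref{main} is proved in Section 2, and Theorem \ref{units} in Section 3.

\section{The endomorphisms of $JC_0$}

We begin by fixing notation. Let $B\subset\PP^1$ be the branch locus of $C\to\PP^1$. Let $\rho:H_1(C,\ZZ)\to\ZZ/d$ be the surjection that defines $f$: the lift of a loop $c$ starting at $p$ ends at $\sigma^{\rho(c)}p$. Since $\iota$ acts as $-1$ on homology, we have $j\sigma j=\sigma^{-1}$. As $d$ is odd, $j$ fixes exactly one point over each Weierstrass point, and the Riemann--Hurwitz formula gives $g(C_0)=k(g-1)$. We denote intersection forms by $\langle\ ,\ \rangle$, and we set
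\[
V:=H_1(JC_0,\QQ)=H_1(\tC,\QQ)^{\langle j\rangle}.
\]
The operator $\sum_{r\in\ZZ/d}\sigma^r$ sends $V$ into $H_1(\tC,\QQ)^{\langle\sigma,j\rangle}\cong H_1(\PP^1,\QQ)=0$. Hence
\begin{equation}\label{sum}
1+\beta_1+\dots+\beta_k=0.
\end{equation}
Written as a polynomial in $\beta_1$, the left-hand side is the minimal polynomial of $\xi+\xi^{-1}$. So $\xi^i+\xi^{-i}\mapsto\beta_i$ embeds $\cO_K$ in $\End(JC_0)$, and $V$ is a $K$-vector space of dimension $2g-2$.

We call a simple closed curve $c\subset C$ \emph{symmetric} if $\iota(c)=c$. Such a curve has an annular neighbourhood $(\RR/2\pi\ZZ)\times[-1,1]$ on which $\iota(\theta,s)$ is either $(\theta+\pi,s)$ or $(-\theta,-s)$. We represent the Dehn twist $T_c$ by $(\theta,s)\mapsto(\theta+\pi+h(s),s)$, with $h$ odd and equal to $\pm\pi$ near the boundary. Then $T_c$ commutes with $\iota$, so it descends to a homeomorphism of $(\PP^1,B)$. We choose the direction of the twists so that $T_c$ acts on homology by $x\mapsto x+\langle x,c\rangle c$ (see \cite[Chapter 6]{fm}).

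Take a simple path in $\PP^1$ that contains $B$ and has its endpoints in $B$. The points of $B$ cut it into $2g+1$ arcs, whose preimages in $C$ are symmetric curves $c_1,\dots,c_{2g+1}$. We call such a sequence a \emph{chain}. Consecutive curves cross once and the others are disjoint. We orient them so that $\langle c_i,c_{i+1}\rangle=1$. Expanding the tridiagonal determinant gives
\begin{equation}\label{det}
\det\big(\langle c_i,c_l\rangle\big)_{1\le i,l\le 2q}=1\qquad\text{for }1\le q\le g.
\end{equation}
In particular, $c_1,\dots,c_{2g}$ is a basis of $H_1(C,\ZZ)$. Our first step is to adapt the chain to the covering.

\begin{prop}\label{chain}
There is a chain with $\rho(c_1)=\dots=\rho(c_{2g-1})=0$ and $\rho(c_{2g})\ne0$.
\end{prop}

\begin{proof}
Write $x_i=\rho(c_i)$. Applying $T_{c_i}^r$ to a chain produces a new chain. We call this move $M_i^r$. It replaces $x_{i-1}$ by $x_{i-1}+rx_i$ and $x_{i+1}$ by $x_{i+1}-rx_i$, and it leaves the other values unchanged.

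Call a chain \emph{optimal} if the first index $m$ with $x_m\neq0$ is as large as possible. Since $\rho\ne0$, we have $m\le 2g$. Suppose that $m<2g$. Every optimal chain has $x_{m+1}=0$: otherwise, $d$ being prime, some $M_{m+1}^r$ would make $x_m$ vanish. Hence every optimal chain also has $x_{m+2}=0$: otherwise $M_{m+2}$ would give an optimal chain with $x_{m+1}\neq0$. Now put $x=x_m$ and follow the values $(x_{m-1},x_m,x_{m+1},x_{m+2})$, omitting the first one if $m=1$:
\[
(0,x,0,0)\xrightarrow{\ M_m\ }(x,x,-x,0)\xrightarrow{\ M_{m+1}^2\ }(x,-x,-x,2x)\xrightarrow{\ M_m\ }(0,-x,0,2x).
\]
The last chain is optimal and has $x_{m+2}=2x\ne0$, a contradiction.
\end{proof}

\begin{rem}\label{irr}
Any two chains are related, up to the orientations of the curves, by an orientation-preserving homeomorphism lifted from $\PP^1$. Thus Proposition \ref{chain} shows that all our coverings have the same topological type, and so $\cRH_g[d]$ is irreducible. This fact is known, see \cite{acampo} and \cite[Proposition 2.1]{nops}.
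\end{rem}

Next we let the covering vary. The Teichm\"uller space $\cT$ of $(\PP^1,B)$ is a connected complex manifold. Each $t\in\cT$ induces complex structures on $C$, $\tC$ and $C_0$, and every point of $\cRH_g[d]$ arises in this way. The Jacobian at $t$ is given by a complex structure $I_t$ on the fixed space $V\otimes\RR$. Its endomorphism algebra consists of the $\QQ$-linear maps $u:V\to V$ that commute with $I_t$. Since the period map is holomorphic, each of the countably many sets
\[
Z_u:=\{t\in\cT\mid uI_t=I_tu\}
\]
is closed and analytic. Those different from $\cT$ do not cover $\cT$, by Baire's theorem. From now on, we assume that $f$ corresponds to a point outside their union. Then
\[
D:=\End_\QQ(JC_0)=\{u:V\to V\mid uI_t=I_tu\text{ for all }t\in\cT\}.
\]
Our goal is to show that $D=K$. This gives genericity in the sense of the Introduction, because in an algebraic family of abelian varieties the locus where the endomorphism ring has rank greater than $k$ is a countable union of closed subvarieties.

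Let $c$ be a symmetric curve with $\rho(c)=0$. Then $f^{-1}(c)$ has $d$ components, with classes $\sigma^re$ for $r\in\ZZ/d$. Let $\widetilde T_c$ be the product of the twists along them. It is the only lift of $T_c$ that is the identity over the complement of the annulus, so it commutes with $\sigma$ and $j$. It acts on $H_1(\tC,\QQ)$ as $1+N_c$, where
\begin{equation}\label{N}
N_c(x)=\sum_{r\in\ZZ/d}\langle x,\sigma^re\rangle\,\sigma^re.
\end{equation}
In particular, $N_c$ restricts to a $K$-linear endomorphism of $V$. Since the components are disjoint, $N_c^2=0$. The following lemma is standard.

\begin{lem}\label{commute}
Every $u\in D$ commutes with $N_c$ on $V$.
\end{lem}

\begin{proof}
Let $\tau=(1+N_c)|_V$. Transport of complex structures by $T_c$ is a bijection $t\mapsto t'$ of $\cT$, and $I_{t'}=\tau I_t\tau^{-1}$. Hence $\tau D\tau^{-1}=D$. Moreover, $\tau$ comes from an orientation-preserving homeomorphism of $C_0$, so it preserves $H_1(C_0,\ZZ)$ and the intersection form. Conjugation by $\tau$ therefore preserves the lattice $\End(JC_0)\subset D$ and the quadratic form $\Tr(u'u)$, where $u'$ is the adjoint of $u$. This form is positive definite, by the positivity of the Rosati involution \cite[Section 5.1]{bl}. So conjugation by $\tau$ has finite order on $D$. That is, $D$ commutes with $\tau^r=1+rN_c$ for some $r\ge1$.
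\end{proof}

Now fix a chain as in Proposition \ref{chain}, and put $n=2g-1$ and $a=\rho(c_{n+1})\neq0$. For $1\le i\le n$ we write $N_i=N_{c_i}$ and $L_i=N_i(V)$.

\begin{lem}\label{lines}
The subspaces $L_1,\dots,L_n$ have dimension one over $K$ and span $V$. Moreover, $N_i(L_{i+1})=L_i$ for $i<n$.
\end{lem}

\begin{proof}
The homology of the connected graph $\Gamma=c_1\cup\dots\cup c_n$ is generated by $c_1,\dots,c_n$, on which $\rho$ vanishes. So $f^{-1}(\Gamma)$ consists of $d$ disjoint copies of $\Gamma$. Since $d$ is odd, $j$ preserves one of them. Let $e_i$ be the lift of $c_i$ to this copy. Then, in homology,
\[
je_i=-e_i,\qquad \langle e_l,e_i\rangle=\langle c_l,c_i\rangle,\qquad \langle e_l,\sigma^re_i\rangle=0\quad\text{for }r\ne0.
\]
The class $v_i:=(\sigma-\sigma^{-1})e_i$ is thus fixed by $j$, so it lies in $V$. It is nonzero, because $\langle v_i,\sigma e_l\rangle=\pm1$ when $|i-l|=1$. By \eqref{N} we have $N_i(e_l)=\langle c_l,c_i\rangle e_i$, and hence
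\begin{equation}\label{Nv}
N_i(v_l)=\langle c_l,c_i\rangle\,v_i.
\end{equation}
For $x\in V$, applying $j$ gives $\langle x,\sigma^{-r}e_i\rangle=-\langle x,\sigma^re_i\rangle$. Therefore
\[
N_i(x)=\sum_{r=1}^k\langle x,\sigma^re_i\rangle\,(\sigma^r-\sigma^{-r})e_i\ \in Kv_i,
\]
since $\sigma^r-\sigma^{-r}$ is the product of $\sigma-\sigma^{-1}$ and a polynomial in $\sigma+\sigma^{-1}$. Together with \eqref{Nv}, this shows that $L_i=Kv_i$ and $N_i(L_{i+1})=L_i$.

Finally, suppose that $\sum_{l=1}^{2g-2}\lambda_lv_l=0$ with $\lambda_l\in K$. Applying $N_i$, we get $\sum_l\lambda_l\langle c_l,c_i\rangle=0$ for $1\le i\le 2g-2$, so all $\lambda_l$ vanish by \eqref{det}. As $\dim_KV=2g-2$, the $v_l$ span $V$.
\end{proof}

One further twist brings in the field $K$. An $\iota$-invariant regular neighbourhood of $c_n\cup c_{n+1}$ is a torus with one hole. Its boundary $\delta$ is a symmetric curve, and $\rho(\delta)=0$ because $\delta$ bounds.

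\begin{lem}\label{key}
On $V$ we have $N_\delta=(2-\beta_a)N_n$.
\end{lem}

\begin{proof}
Suitably oriented, $\delta$ is freely homotopic to the commutator $c_{n+1}c_nc_{n+1}^{-1}c_n^{-1}$, based at $c_n\cap c_{n+1}$. Lift this loop starting at the point $p$ of $e_n$ over the base point. The lift follows a path from $p$ to $\sigma^ap$, runs along $\sigma^ae_n$, returns by the same path, and runs along $e_n$ backwards. Its class is therefore $(\sigma^a-1)e_n$. The adjoint of $\sigma^a-1$ is $\sigma^{-a}-1$, so \eqref{N} gives
\[
N_\delta=(\sigma^a-1)\,N_n\,(\sigma^{-a}-1)=(2-\sigma^a-\sigma^{-a})N_n.\qedhere
\]
\end{proof}

We can now conclude.

\begin{proof}[Proof of Theorem \ref{main}]
Let $u\in D$. By Lemmas \ref{commute} and \ref{key}, $u$ commutes with $N_n$ and with $\beta_aN_n$. So $u$ preserves $L_n=N_n(V)$, and
\[
u\beta_aN_n=\beta_aN_nu=\beta_auN_n
\]
shows that it commutes with $\beta_a$ on $L_n$. Since $\beta_a=\xi^a+\xi^{-a}$ generates $K$, the restriction of $u$ to the line $L_n$ is $K$-linear. It is thus multiplication by some $\lambda\in K$.

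The element $u-\lambda$ of $D$ commutes with every $N_i$, so its kernel is stable under every $N_i$. This kernel contains $L_n$. By Lemma \ref{lines} it then contains $L_{n-1},\dots,L_1$ in turn, and so it is all of $V$. Hence $u=\lambda$, and $D=K$.

A field has no nontrivial idempotents, so $JC_0$ is simple by Poincar\'e's reducibility theorem. The ring $\End(JC_0)$ is an order of $K$ containing the maximal order $\cO_K$, so the two are equal. Finally, $K$ is totally real of degree $k$, and Dirichlet's unit theorem gives $\Aut(JC_0)=\cO_K^*\cong\{\pm1\}\times\ZZ^{k-1}$.
\end{proof}

\section{Application to the group of automorphisms}

In this section we compare $\Aut(JC_0)=\cO_K^*$ with the group $U$ generated by $-1,\beta_1,\dots,\beta_k$. For $i$ prime to $d$, put $s_i=\xi^i-\xi^{-i}$. Up to sign, $s_i$ depends only on the class of $i$ in $G:=(\ZZ/d)^*/\{\pm1\}$. We use Kummer's theorem on cyclotomic units \cite[Lemma 8.1 and Theorem 8.2]{wa}: the subgroup of $\cO_K^*$ generated by $-1$ and the quotients $s_i/s_1$ has index equal to the class number of $K$.

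\begin{proof}[Proof of Theorem \ref{units}]
We have $\beta_i=s_{2i}/s_i$. So the product of the $\beta_i$ over any coset of $\langle2\rangle$ in $G$ is $\pm1$. In particular the $\beta_i$ are units. If there are $r$ cosets, we may drop one generator from each, so $U$ has rank at most $k-r$. When $r\ge2$, the index of $U$ in $\cO_K^*$ is therefore infinite, and (a), (b) and (c) all fail. This is the case for $d=17$, where $2^4\equiv-1$ and $r=2$.

Assume now that $r=1$. Then $\beta_1\beta_2\cdots\beta_k=\pm1$, so (a) and (b) are equivalent. Every element of $G$ is a power of $2$, and
\[
\frac{s_{2^m}}{s_1}=\prod_{l=0}^{m-1}\beta_{2^l}.
\]
Hence $U$ is the group generated by $-1$ and the quotients $s_i/s_1$. By Kummer's theorem, (a) is equivalent to (c).
\end{proof}

\begin{rem}
The argument for generation in \cite[Corollary 2.13]{nops} appeals to the additive relation among the $\beta_i$. What \eqref{sum} does give, for every $d$, is an additive statement: the identity and any $k-1$ of $\beta_1,\dots,\beta_k$ form a $\ZZ$-basis of $\End(JC_0)$. In particular, any $k-1$ of them generate $\End(JC_0)$ as a ring.
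\end{rem}

\end{document}
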